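\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ntt}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathfrak{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The hereditary Invariant Subspace Property]{A short construction of a reflexive HI space with the hereditary Invariant Subspace Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B06, 46B25, 46B45, 47A15}
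\keywords{Invariant subspaces, hereditarily indecomposable spaces, saturation under constraints, strictly singular operators, spreading models}

\begin{abstract}
S. A. Argyros and P. Motakis constructed a reflexive hereditarily indecomposable (HI) Banach space such that every operator on every infinite dimensional closed subspace has a non-trivial closed invariant subspace. We give a short proof of all parts of their theorem by means of a new space. Its norming set has one kind of averages, one kind of weighted functionals and no special functionals. A suitable choice of weights replaces the basic inequality by a direct computation. The HI property and the description of the operators follow from a single fact: after a scalar is subtracted, every operator sends weakly null sequences to sequences of $\al$-index zero.
\end{abstract}

\maketitle

\section*{Introduction}

P. Enflo \cite{E} and C. J. Read \cite{R} showed that an operator on a separable infinite dimensional Banach space may fail to have a non-trivial closed invariant subspace. A space which carries no such operator is said to have the Invariant Subspace Property (ISP). The non-reflexive ``scalar plus compact'' space of S. A. Argyros and R. G. Haydon \cite{AH} is an example. The first reflexive example is due to Argyros and P. Motakis \cite{AM1}, and there the property passes to all subspaces. Like the space of W. T. Gowers and B. Maurey \cite{GM}, their space is hereditarily indecomposable (HI): none of its subspaces is the topological direct sum of two further ones. Here and below, scalars are real, subspaces are closed and infinite dimensional, and operators are bounded and linear. Invariant subspaces are of course allowed to be finite dimensional.

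Our purpose is to give a short proof of the main theorem of \cite{AM1}, in the following form.

\begin{thm*}
There is a reflexive Banach space $\X$ with a Schauder basis for which the following hold, $Y$ being an arbitrary subspace of $\X$.
\begin{enumerate}
\item[(i)] $\X$ is HI.
\item[(ii)] Each seminormalized weakly null sequence has a subsequence whose spreading model is equivalent to the unit vector basis of $\ell_1$ or of $c_0$. Both cases occur in $Y$.
\item[(iii)] Each operator $T:Y\to\X$ is the sum of a multiple of the inclusion and a strictly singular operator.
\item[(iv)] The strictly singular operators on $Y$ form a non-separable ideal $\Sc(Y)$.
\item[(v)] The product of any two, and hence of any three, members of $\Sc(Y)$ is compact. In particular, a member $T$ with $T^3\neq0$ commutes with a non-zero compact operator.
\item[(vi)] Each operator on $Y$ has a non-trivial closed invariant subspace, and each non-scalar one has a non-trivial closed hyperinvariant subspace.
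\end{enumerate}
\end{thm*}

The proof in \cite{AM1}, which gives (v) for three factors, rests on saturation under constraints, a method originating with E. Odell and Th. Schlumprecht \cite{OS1,OS2}. It uses special functionals, two kinds of averages with their two indices, a basic inequality reducing estimates to Tsirelson space, and a classification of sequences into four ranks. The closest work to ours is the later, simpler construction of the same authors \cite{AM2}. There the special functionals and the second index are removed, and two factors suffice in (v). That construction has four types of averages and still depends on the basic inequality of \cite{AM1}. Over the reals, \cite{AM2} states (iii) and (vi) for operators on block subspaces.

Our space is defined differently from both, but it owes much to them. The $\al$-index, exact vectors, dependent sequences, the operators used for (iv) and the deduction of (vi) from (iii) and (v) are adapted from \cite{AM1}. From \cite{AM2} we take the ideas of placing the conditional structure inside the averages, of coding vectors along a well founded family, and of grouping weights into intervals. Coding itself goes back to B. Maurey and H. P. Rosenthal \cite{MR}. Proposition \ref{exact}(iii) and Propositions \ref{ell1} and \ref{c0} follow arguments of \cite{AM1} and \cite{ABM}. The simplification comes from three changes.

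The first is the use of the weights $\theta_n=n4^{-n}$ instead of a geometric sequence. The quotient $\theta_w/(\theta_n\theta_{w-n+1})$ is bounded for $w\ge n$ and is $O(1/n)$ for $w\ge2n$. As a result, a special convex combination of an \emph{arbitrary} bounded block sequence satisfies all the upper estimates that we need. There is no tree analysis, no auxiliary space and no preliminary passage to a rapidly increasing sequence.

The second is that the averages obey a single coding rule: a term of an average must almost annihilate the vectors that the later terms prescribe for it. By Ramsey's theorem the rule can be made vacuous along a subsequence. On the other hand, it keeps the sums of dependent sequences bounded.

The third concerns operators. We show directly that for each $T:Y\to\X$ there is a scalar $\la$ such that $T-\la I$ sends all weakly null sequences to sequences of $\al$-index zero. Properties (i), (iii) and (v) are quick consequences, and neither ranks nor a separate proof of the HI property are needed.

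No result of \cite{AM1}, \cite{AM2} or \cite{ABM} is used. Apart from Ramsey's theorem for pairs and standard facts on bases, spreading models, Schreier families and strictly singular operators, we quote only the real version of Lomonosov's theorem.

\section{The norming set of the space $\X$}

This section contains the definition of $\X$ and two elementary inequalities.

We regard the elements of $c_{00}$ both as vectors and as functionals, with unit vectors $e_i$ and $e_i^*$ respectively. For non-empty sets, $E<F$ means $\max E<\min F$. For non-zero vectors, $x<y$ means $\supp x<\supp y$. The smallest interval containing $\supp x$ is denoted by $\ran x$. A vector is \emph{rational} if its coordinates are.

\subsection*{The Schreier families}
Let $\Sc_0$ consist of the subsets of $\N=\{1,2,\dots\}$ with at most one element. Let $\Sc_{n+1}$ consist of the empty set and all unions of sets $F_1<\dots<F_d$ from $\Sc_n$ with $d\le\min F_1$. We use the following standard properties (see \cite{AA,AD}). The families increase with $n$ and are compact in $\{0,1\}^\N$. They are closed under taking subsets, and they are spreading, that is, closed under moving elements to the right. Finally, a non-empty set belongs to $\Sc_{m+n}$ exactly when it is a union of sets $F_1<\dots<F_d$ from $\Sc_n$ with $\{\min F_i:i\le d\}\in\Sc_m$.

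\subsection*{The coding}
Let $\mathcal Q$ be the set of all maps $\sigma$ from $\{0,1,2,\dots\}$ to the rational vectors of $c_{00}$ such that $\{i:\sigma(i)\ne0\}\in\Sc_2$. This set is countable. Fix a sequence $(\sigma_j)_{j\ge0}$ in $\mathcal Q$ in which every member of $\mathcal Q$ occurs infinitely often.

\begin{lem}\label{ramsey}
Every infinite subset of $\N$ has an infinite subset $J$ such that $\sigma_j(i)=0$ for all $i<j$ in $J$.
\end{lem}

\begin{proof}
Otherwise Ramsey's theorem gives an infinite set $J$ with $\sigma_j(i)\ne0$ for all $i<j$ in $J$. Then all finite subsets of $J$ belong to $\Sc_2$, contrary to compactness.
\end{proof}

\subsection*{The norming set}
Put $\theta_n=n4^{-n}$ for $n\in\N$. This sequence decreases, $\theta_1=1/4$ and $\sum_n\theta_n=4/9$. Let $W_j$, $j\ge0$, and $A_s$, $s\ge1$, be the smallest subsets of $c_{00}$ that obey the three rules below. Members of $W_j$ are called functionals of \emph{level} $j$, and members of $A_s$ are called \emph{averages} of \emph{size} $s$.\vskip3pt

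\noindent{\bf 1.} For $j\ge1$ we have $\pm e_j^*\in W_j$.\vskip3pt

\noindent{\bf 2.} Let $1\le d\le s$ and let $g_1<\dots<g_d$ have levels $j_1<\dots<j_d$. If
\begin{equation}\label{rule}
\big|g_i\big(\sigma_{j_l}(j_i)\big)\big|\le2^{-j_i}\qquad\text{whenever }1<i<l\le d,
\end{equation}
then $\frac1s(g_1+\dots+g_d)\in A_s$.\vskip3pt

\noindent{\bf 3.} Let $n\in\N$ and let $\al_1<\dots<\al_d$ be averages of sizes $s_1,\dots,s_d$, with
\[
\{\min\supp\al_q:q\le d\}\in\Sc_n\quad\text{and}\quad s_{q+1}\ge2^{\max\supp\al_q}\ \text{ for }q<d.
\]
We call $h=\al_1+\dots+\al_d$ a \emph{chain} of \emph{order} $n$. Then $\theta_nh\in W_j$, where $j$ is determined by $2^j\le n<2^{j+1}$. We say that $\theta_nh$ has \emph{weight} $n$.\vskip3pt

A functional may arise in several ways, and it is always considered together with one of them. Set $W=\bigcup_jW_j$ and $\|x\|=\sup\{f(x):f\in W\}$. The space $\X$ is the completion of $c_{00}$ in this norm.

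By induction, the sets $W_j$ and $A_s$ are symmetric and their members have coordinates in $[-1,1]$. Also by induction, a non-zero restriction to an interval of a functional, an average or a chain is again one, of the same level, size or order. Indeed, such a restriction can alter only the first and the last surviving terms of an average, and \eqref{rule} does not involve the values of these two terms. Hence $(e_i)$ is a normalized bimonotone basis of $\X$.

Averages have norm at most $1$, and chains of order $n$ have norm at most $1/\theta_n$. A single average is a chain of order $1$. A chain of order $n$ is also a chain of any larger order, and it remains one if some of its averages are deleted. The sizes in a chain satisfy $\sum_q1/s_q\le2$.

\begin{ntt}
A chain $h$ is \emph{beyond} $s$ if $\min\supp h\ge s$ and all its averages have size at least $s$. For $x\in\X$ put
\[
|x|_{n,s}=\sup\{h(x):h\text{ is a chain of order $n$ beyond }s\}.
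\]
This seminorm increases with $n$, decreases with $s$ and is at most $\|x\|/\theta_n$.

A \emph{test sequence} of order $r$ is a sequence $(h_k)$ of chains of order $r$ in which each $h_{k+1}$ is beyond $2^{\max\supp h_k}$. Such a sequence is bounded and weak$^*$ null, $\min\supp h_k\ge2^{k-1}\ge k$, and its subsequences are test sequences. For non-empty $F$ and any choice of signs,
\begin{equation}\label{concat}
\{\min\supp h_k:k\in F\}\in\Sc_n\ \Longrightarrow\ \sum_{k\in F}\pm h_k\text{ is a chain of order }n+r.
\end{equation}
\end{ntt}

\begin{lem}\label{elem}
\begin{enumerate}
\item[(i)] Let $h$ be a chain of order $n$ and let $\supp x\subset[s,\infty)$. Then either $h(x)=0$ or
\[
|h(x)|\le|\al(x)|+|x|_{n,s}\le\|x\|+|x|_{n,s},
\]
where $\al$ is the first average of $h$ with $\max\supp\al\ge s$.
\item[(ii)] Let $x_k\in c_{00}$ and $n_1<n_2<\cdots$ satisfy $\|x_k\|\le C$ and $\theta_{n_k}\sum_{l<k}\|x_l\|_{\ell_1}\le1$ for all $k$. If $f$ has weight $n$, then $\sum_{k:\,n_k\le n}|f(x_k)|\le C+1$.
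\end{enumerate}
\end{lem}

\begin{proof}
(i) The averages before $\al$ vanish on $x$. Those after it, if any, form a chain beyond $s$.

(ii) The last $k$ with $n_k\le n$ contributes at most $C$. The earlier ones contribute at most $1$ in total, since $\|f\|_\infty\le\theta_n\le\theta_{n_k}$.
\end{proof}

\section{Estimates for special convex combinations}

We now define exact vectors and estimate the action of $W$ on them. The first lemma is the usual construction of special convex combinations \cite{AD,AMT}, stated for intervals.

\begin{lem}\label{scc}
Let $E_1<E_2<\cdots$ be finite intervals, $n\in\N$ and $\e>0$. There are a finite set $F$ and positive rationals $(c_k)_{k\in F}$ with sum $1$ such that $\{\min E_k:k\in F\}\in\Sc_n$ and
\begin{equation}\label{small}
\sum_{k\in F:\ E_k\cap G\ne\varnothing}c_k\le\e\qquad\text{for every }G\in\Sc_{n-1}.
\end{equation}
\end{lem}

\begin{proof}
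Fix an integer $N\ge2/\e$ and discard the intervals with $\min E_k<N$. For $n=1$, take $N$ intervals and equal coefficients.

To pass from $n$ to $n+1$, apply the statement for $n$ repeatedly to obtain $F_1<\dots<F_N$, the $i$th time with error $1/(NM_{i-1})$, where $M_0=1$ and $M_i=\max E_{\max F_i}$. Let $F=\bigcup_iF_i$ and divide all coefficients by $N$. Then $\{\min E_k:k\in F\}\in\Sc_{n+1}$. Given $G\in\Sc_n$, let $i$ be the first index such that $G$ meets some $E_k$ with $k\in F_i$. Since $\min G\le M_i$, the set $G$ is a union of at most $M_i$ members of $\Sc_{n-1}$. So $F_i$ contributes at most $1/N$ to the sum in \eqref{small}, and each later $F_l$ at most $1/N^2$. The total is at most $2/N$.
\end{proof}

\begin{dfn}\label{defexact}
Let $j\ge1$, $n=2^j$ and $\e=\theta_n^2/n$. A \emph{$j$-exact vector} is a vector
\[
y=\frac1{\theta_n}\sum_{k\in F}c_kx_k,
\]
where $E_k$, $F$ and $c_k$ are as in Lemma \ref{scc}, $\min E_k\ge1/\e$, and each $x_k$ is a non-zero vector supported in $E_k$ with $\|x_k\|\le1$.
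\end{dfn}

Note that $\min\supp y>j$. Thus the coordinate functionals of level less than $j$ vanish on $y$.

\begin{prp}\label{exact}
Let $y$ be $j$-exact and $n=2^j$. Then:
\begin{enumerate}
\item[(i)] $\|y\|\le5$.
\item[(ii)] $|g(y)|\le9/n$ for every $g$ of level greater than $j$.
\item[(iii)] $|y|_{n-1,\min\supp y}\le3/n$.
\item[(iv)] $|y|_{n-1,s}\le9/s+12/n$ for every $s\in\N$.
\end{enumerate}
\end{prp}

\begin{proof}
We begin with (iii). Let $h=\sum_q\al_q$ be a chain of order $n-1$ whose sizes $s_q$ are at least $1/\e$, and let $G=\{\min\supp\al_q\}_q\in\Sc_{n-1}$. By \eqref{small}, the indices $k$ for which $E_k$ meets $G$ contribute at most $\e/\theta_n$ to $|h(\sum c_kx_k)|$. Every other $E_k$ meets the support of at most one $\al_q$. Let $K_q$ be the set of these other $k\in F$ for which $E_k$ meets $\supp\al_q$, and ignore those $q$ with $K_q=\varnothing$.

Fix $q$ and write $\al_q=\frac1{s_q}\sum_ig_i$. If $E_k$ meets the supports of $r_k$ of the $g_i$, then it contains at least $r_k-1$ of the points $\min\supp g_i$. Hence $\sum_{k\in K_q}(r_k-1)\le s_q$, and
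\[
\Big|\al_q\Big(\sum_{k\in K_q}c_kx_k\Big)\Big|\le\frac1{s_q}\sum_{k\in K_q}c_kr_k\le\e\sum_{k\in K_q}c_k+\max_{k\in K_q}c_k.
\]
Let the maximum be attained at $k_q$, and pick $p_q\in E_{k_q}\cap\supp\al_q$. The $k_q$ are distinct and $\{p_q\}_q\in\Sc_{n-1}$ by spreading, so $\sum_qc_{k_q}\le\e$. Altogether $|h(y)|\le(\e/\theta_n+2\e)/\theta_n\le3/n$, which is (iii).

Next let $f=\theta_wh$ have weight $w\ge n$. Since $w=(n-1)+(w-n+1)$, we may split $h$ into successive chains of order $w-n+1$ such that the minima of their supports form a set $G\in\Sc_{n-1}$. If $E_k$ misses $G$, then it meets the support of at most one of these chains, and $|f(x_k)|\le\theta_w/\theta_{w-n+1}$. For the remaining $k$ we use $|f(x_k)|\le1$ and \eqref{small}. This gives
\[
|f(y)|\le\frac{\theta_w}{\theta_n\theta_{w-n+1}}+\frac\e{\theta_n}\le\frac{4w}{n(w-n+1)}+\frac1n.
\]
The right side is at most $5$, and it is at most $9/n$ when $w\ge2n$. Moreover $c_k\le\e$ for all $k$, so $\|y\|_\infty\le1/n$. This proves (ii).

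If $f$ has weight $w<n$, then Lemma \ref{elem}(i) and (iii) give
\begin{equation}\label{low}
|f(y)|\le\theta_w(\|y\|+3/n).
\end{equation}
Therefore $\|y\|\le\max\{5,\frac14\|y\|+1\}$, and (i) follows.

For (iv), by Lemma \ref{elem}(i) and (iii) it suffices to show that $|\al(y)|\le9/t+9/n$ for every average $\al=\frac1t\sum_ig_i$ of size $t$. The $g_i$ have distinct levels. By \eqref{low}, those of level less than $j$ contribute at most $7\sum_w\theta_w<4$ to $\sum_i|g_i(y)|$. A term of level $j$ contributes at most $5$. Each of the at most $t$ other terms contributes at most $9/n$.
\end{proof}

\begin{cor}\label{shrinking}
The basis $(e_i)$ is shrinking, that is, bounded block sequences are weakly null.
\end{cor}

\begin{proof}
By Lemma \ref{scc} and Proposition \ref{exact}(i), a block sequence in the unit ball has convex combinations of norm at most $5\theta_{2^j}$ for every $j$. So no member of $\X^*$ exceeds a fixed positive number on all its terms.
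\end{proof}

\section{The $\al$-index}

In this section one index is shown to determine the spreading models of weakly null sequences. We then prove that $\X$ is reflexive.

\begin{dfn}
A weakly null sequence $(x_k)$ has \emph{$\al$-index zero}, or briefly \emph{index zero}, if
\[
\lim_{k,s\to\infty}|x_k|_{n,s}=0\qquad\text{for every }n\in\N.
\]
Otherwise it has \emph{positive index}.
\end{dfn}

The sequences of index zero form a vector space which contains the norm null sequences and is closed under passing to subsequences. The index is positive exactly when there are a subsequence $(x_{k_i})$ and a test sequence $(h_i)$ with $\inf_ih_i(x_{k_i})>0$.

\begin{ntt}
We use the gliding hump argument in the following form. Given finitely many weakly null sequences, we may pass to a common subsequence and find finite intervals $E_1<E_2<\cdots$ such that the $k$th term of each sequence is within $2^{-k}$ of a non-zero rational vector supported in $E_k$. These vectors are called \emph{block approximations} and are marked with a bar. If a test sequence $(h_k)$ is also given, we pass to the same subsequence of it and arrange that $\supp h_k\subset E_k$.
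\end{ntt}

\begin{prp}\label{ell1}
A weakly null sequence of positive index has a subsequence $(x_k)$ such that, for some $c>0$, all $F\in\Sc_1$ and all scalars $a_k$,
\[
\Big\|\sum_{k\in F}a_kx_k\Big\|\ge c\sum_{k\in F}|a_k|.
\]
\end{prp}

\begin{proof}
After passing to a subsequence, we have $\delta>0$, a test sequence $(h_k)$ of some order $r$, and block approximations with $h_k(\bar x_k)\ge2\delta$ and $\|x_k-\bar x_k\|\le\delta\theta_{r+1}$. By \eqref{concat}, the functionals $\theta_{r+1}\sum_{k\in F}\pm h_k$ belong to $W$. Choosing the signs of the $a_k$ gives the estimate with $c=\delta\theta_{r+1}$.
\end{proof}

\begin{prp}\label{c0}
A weakly null sequence of index zero has a subsequence $(x_k)$ such that, for some $C$, all non-empty $F\in\Sc_1$ and all scalars $a_k$,
\begin{equation}\label{upper}
\Big\|\sum_{k\in F}a_kx_k\Big\|\le C\max_{k\in F}|a_k|.
\end{equation}
The same then holds for all further subsequences.
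\end{prp}

\begin{proof}
By scaling and taking block approximations, we may start with a block sequence in the unit ball. Choose the subsequence and $n_1<n_2<\cdots$ inductively. At step $k$, first take $n_k$ with $\theta_{n_k}\sum_{l<k}\|x_l\|_{\ell_1}\le1$. Then take $x_k$ so far out that, with $s_k=\min\supp x_k$, the seminorm $|\cdot|_{n_k,s_k}$ is at most $1/k$ on $x_k$ and on all later terms.

Let $x=\sum_{k\in F}a_kx_k$ with $F\in\Sc_1$ and $|a_k|\le1$, and let $f=\theta_nh$ have weight $n$. Write $x=x'+x''$, where $x'$ collects the terms with $n_k\le n$. Lemma \ref{elem}(ii) gives $|f(x')|\le2$. If $k$ is the first element of $F$ with $n_k>n$, then $\#F\le k$, and Lemma \ref{elem}(i) gives
\[
|h(x'')|\le\|x''\|+|x''|_{n_k,s_k}\le\|x\|+1.
\]
As $\|x\|_\infty\le1$, we conclude that $\|x\|\le2+\frac14(\|x\|+1)$, that is, $\|x\|\le3$. The last assertion holds because $\Sc_1$ is spreading.
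\end{proof}

\begin{lem}\label{sums}
Let $(x_k)$ be a seminormalized block sequence. There are sets $F_1<F_2<\cdots$ in $\Sc_1$ and a test sequence $(h_q)$ such that the vectors $u_q=\sum_{k\in F_q}x_k$ are bounded, $\inf_qh_q(u_q)>0$, and $h_q(x_k)=0$ for $k\notin F_q$.
\end{lem}

\begin{proof}
If the index of $(x_k)$ is positive, take singletons $F_q=\{k_q\}$ and a test sequence that witnesses this, with $h_q$ restricted to $\ran x_{k_q}$.

Suppose that the index is zero. Choose $g_k\in W_{j_k}$, supported in $\ran x_k$, with $g_k(x_k)>\|x_k\|/2$. We claim that $j_k\to\infty$. If $g_k=\pm e_{j_k}^*$, then $j_k\ge k$. If $g_k$ has weight $n$, then Lemma \ref{elem}(i) and $\theta_n\le1/4$ give $|x_k|_{n,k}>\|x_k\|$, and for fixed $n$ this holds for only finitely many $k$. Each level contains finitely many weights, so the claim follows.

By Lemma \ref{ramsey} and Proposition \ref{c0}, there is a subsequence $(x_{k_i})$ which satisfies \eqref{upper} and along which the levels strictly increase and $\sigma_{j_l}(j_k)=0$ for $k<l$. So \eqref{rule} holds for every finite subfamily of $(g_{k_i})$. Put $s_1=1$ and, inductively,
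\[
F_q=\{k_i:s_q\le i<2s_q\},\qquad h_q=\frac1{s_q}\sum_{k\in F_q}g_k,\qquad s_{q+1}=2^{\max\supp h_q}.
\]
The $F_q$ are successive members of $\Sc_1$, and $h_q$ is an average of size $s_q$ with $\min\supp h_q\ge s_q$. Thus $(h_q)$ is a test sequence. The $u_q$ are bounded by \eqref{upper}, and $h_q(u_q)\ge\frac12\inf_k\|x_k\|$.
\end{proof}

\begin{cor}\label{reflexive}
$\X$ is a reflexive space.
\end{cor}

\begin{proof}
By Corollary \ref{shrinking} and James' theorem \cite{J}, it suffices to show that the basis is boundedly complete. If it is not, there is a seminormalized block sequence $(x_k)$ with bounded partial sums. Take $(h_q)$, of order $r$, from Lemma \ref{sums}. By \eqref{concat}, $f=\theta_{r+1}\sum_{q=N}^{2N-1}h_q$ belongs to $W$. For large $m$ we have $f(\sum_{k\le m}x_k)\ge N\theta_{r+1}\inf_qh_q(u_q)$. Since $N$ is arbitrary, this is a contradiction.
\end{proof}

\section{Spreading models in the subspaces of $\X$}

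Here we find sequences of both kinds in every subspace. From now on $Y$ denotes an arbitrary subspace of $\X$, and $I:Y\to\X$ is the inclusion.

\begin{prp}\label{positive}
There are a weakly null sequence $(u_k)$ in $Y$ and a test sequence $(h_k)$ with $h_k(u_k)=1$ for all $k$.
\end{prp}

\begin{proof}
Take a normalized weakly null sequence $(x_k)$ in $Y$ with block approximations $(\bar x_k)$, and apply Lemma \ref{sums} to the latter. The vectors $u_q=\sum_{k\in F_q}x_k$ differ from the bounded block sequence $(\sum_{k\in F_q}\bar x_k)_q$ by a norm null sequence. So they are weakly null and $\liminf_qh_q(u_q)>0$. Discard finitely many of them and rescale the rest.
\end{proof}

The next lemma produces exact vectors close to $Y$ while keeping track of an operator. It is used again in Section \ref{operators}.

\begin{lem}\label{pairs}
Let $T:Y\to\X$ be an operator, $(u_k)$ a weakly null sequence in $Y$ with $\|u_k\|\le1/2$, and $(h_k)$ a test sequence of order $r$. Assume that $h_k(u_k)\to a$ and $h_k(Tu_k)\to b$. Let $m\in\N$, $n=2^j>r$ and $\rho=\theta_{n+r}/\theta_n\in[4^{-r},1]$. Then there are $z\in Y$, a rational $j$-exact vector $y$, a vector $v\in c_{00}$ and $f\in W_j$, the last three supported in $(m,\infty)$, such that each of
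\[
\|z-y\|,\qquad\|Tz-v\|,\qquad|f(y)-\rho a|,\qquad|f(v)-\rho b|
\]
is at most $2^{-j}$.
\end{lem}

\begin{proof}
Take block approximations $\bar u_k$ of $u_k$ and $\bar v_k$ of $Tu_k$, with intervals $E_k\supset\supp h_k$. Then $\|\bar u_k\|\le1$. After discarding finitely many terms, we have $\min E_k>\max\{m,n/\theta_n^2\}$, and each of
\[
\|u_k-\bar u_k\|,\qquad\|Tu_k-\bar v_k\|,\qquad|h_k(\bar u_k)-a|,\qquad|h_k(\bar v_k)-b|
\]
is at most $\theta_n/n$. Apply Lemma \ref{scc} with $\e=\theta_n^2/n$, and put
\[
z=\sum_{k\in F}\frac{c_k}{\theta_n}u_k,\quad y=\sum_{k\in F}\frac{c_k}{\theta_n}\bar u_k,\quad v=\sum_{k\in F}\frac{c_k}{\theta_n}\bar v_k,\quad f=\theta_{n+r}\sum_{k\in F}h_k.
\]
By spreading and \eqref{concat}, $f$ has weight $n+r<2n$, and hence level $j$. The estimates follow, since $f(y)=\rho\sum c_kh_k(\bar u_k)$ and $f(v)=\rho\sum c_kh_k(\bar v_k)$.
\end{proof}

\begin{prp}\label{zero}
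There is a seminormalized weakly null sequence of index zero in $Y$.
\end{prp}

\begin{proof}
Apply Lemma \ref{pairs}, with $T=I$, to a small positive multiple of the sequence from Proposition \ref{positive}, so that $a>0$. For all large $j$ we obtain successive $j$-exact vectors $y_j$ and vectors $z_j\in Y$ with $\|z_j-y_j\|\le2^{-j}$ and $4^{-r}a-2^{-j}\le\|y_j\|\le5$. By Corollary \ref{shrinking} and Proposition \ref{exact}(iv), $(y_j)$ is weakly null of index zero. A tail of $(z_j)$ is therefore as required.
\end{proof}

\begin{cor}
Part (ii) of the Theorem holds.
\end{cor}

\begin{proof}
A seminormalized weakly null sequence has a basic subsequence that generates a spreading model \cite{BS}. This subsequence automatically satisfies an upper $\ell_1$ estimate and a lower $c_0$ estimate. So Propositions \ref{ell1} and \ref{c0} give the dichotomy, and Propositions \ref{positive} and \ref{zero} show that both cases occur in $Y$.
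\end{proof}

\section{Properties of $\X$ and of its operators}\label{operators}

Until now we have only needed to avoid rule \eqref{rule}. In this last section we use it to describe the operators, and we complete the proof of the Theorem.

\subsection*{Dependent sequences}

\begin{dfn}
A sequence $y_1<\dots<y_d$ is \emph{dependent} if there are $j_1<\dots<j_d$ such that each $y_k$ is $j_k$-exact and
\begin{equation}\label{dep}
\theta_{2^{j_k}}\sum_{l<k}\|y_l\|_{\ell_1}\le1,\qquad\sigma_{j_k}(j_l)=y_l\quad\text{for all }l<k.
\end{equation}
\end{dfn}

\begin{prp}\label{dependent}
Every dependent sequence satisfies $\|y_1+\dots+y_d\|\le83$.
\end{prp}

\begin{proof}
For an interval $K\subset\{1,\dots,d\}$ write $y_K=\sum_{k\in K}y_k$. Let $M$ be the supremum of $|h(y_K)|$ over all intervals $K$ and all chains $h$ whose order is less than $2^{j_k}$ for every $k\in K$. It is finite, being at most $\sum_k\|y_k\|_{\ell_1}$. We shall show that $M\le306$.\vskip3pt

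\noindent{\em Step 1: Averages.} We claim that every average $\al=\frac1s\sum_ig_i$ of size $s$ and every interval $K$ satisfy
\begin{equation}\label{av}
|\al(y_K)|\le\frac1s\Big(\frac49M+11\Big)+9\sum_{k\in K}2^{-j_k}.
\end{equation}
Let $l_i$ be the level of $g_i$. We divide the terms $g_i(y_k)$, $k\in K$, into three groups.

The terms with $l_i>j_k$ contribute at most $9s\sum_{k\in K}2^{-j_k}$, by Proposition \ref{exact}(ii).

For fixed $i$, the indices $k\in K$ with $l_i<j_k$ form an interval $K'$. If $g_i$ is a coordinate functional, it vanishes on $y_{K'}$. Otherwise it has a weight $w<2^{l_i+1}$, and $|g_i(y_{K'})|\le\theta_wM$. Different $g_i$ have different weights, so this group contributes at most $\frac49M$.

The terms with $l_i=j_k$ correspond to pairs $(i_1,k_1),\dots,(i_p,k_p)$, increasing in both coordinates. The first and the last term are at most $5$ in absolute value. For $1<t<p$, \eqref{dep} gives $y_{k_t}=\sigma_{l_{i_p}}(l_{i_t})$, so \eqref{rule} gives $|g_{i_t}(y_{k_t})|\le2^{-j_{k_t}}$. This group thus contributes at most $11$, and \eqref{av} is proved.\vskip3pt

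\noindent{\em Step 2: Chains.} Let $h=\sum_q\al_q$ and $K$ be as in the definition of $M$. Let $K_q$ be the set of $k\in K$ for which $\al_q$ is the first average of $h$ with $\max\supp\al_q\ge\min\supp y_k$. The $K_q$ are disjoint intervals, and $h(y_k)=0$ if $k\in K$ lies in none of them. For $k\in K_q$, the averages before $\al_q$ vanish on $y_k$, and those after it form a chain beyond $\min\supp y_k$. Hence $|h(y_k)-\al_q(y_k)|\le3\cdot2^{-j_k}$ by Proposition \ref{exact}(iii). Using \eqref{av} and $\sum_q1/s_q\le2$, we get
\[
|h(y_K)|\le\sum_q|\al_q(y_{K_q})|+3\le2\Big(\frac49M+11\Big)+9+3.
\]
Thus $M\le\frac89M+34$, that is, $M\le306$.\vskip3pt

\noindent{\em Step 3: The norm.} Let $f$ have weight $n$. The $y_k$ with $2^{j_k}\le n$ contribute at most $6$ to $|f(\sum_ky_k)|$, by Lemma \ref{elem}(ii). The others contribute at most $\theta_nM\le77$. Finally, the coordinates of $\sum_ky_k$ are bounded by $5$.
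\end{proof}

\subsection*{The structure of $\mathcal L(Y,\X)$}

\begin{prp}\label{rigid}
Let $T:Y\to\X$ be an operator, $(u_k)$ a weakly null sequence in $Y$ and $(h_k)$ a test sequence. If $h_k(u_k)\to0$ and $h_k(Tu_k)\to b$, then $b=0$.
\end{prp}

\begin{proof}
Suppose that $b\ne0$, and let $r$ be the order of $(h_k)$. By scaling $(u_k)$ and $T$, we may assume that $\|u_k\|\le1/2$ and $b=2\cdot4^r$.

Fix $N\in\N$. We choose levels $j_1<j_2<\cdots$, and for each of them $z_k,y_k,v_k,f_k$ as in Lemma \ref{pairs}. The supports of $y_k,v_k,f_k$ are taken to the right of $N$ and of the supports of all earlier $y_l,v_l,f_l$. In particular,
\begin{equation}\label{values}
|f_k(y_k)|\le2^{-j_k},\qquad f_k(v_k)\ge1,\qquad f_k(v_l)=0\ \text{ for }l\ne k.
\end{equation}
The indices $k$ run through $N$ consecutive intervals $K_1<\dots<K_N$. Their lengths $s_p=\#K_p$ are determined along the way by
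\[
s_1=1,\qquad\al_p=\frac1{s_p}\sum_{k\in K_p}f_k,\qquad s_{p+1}=2^{\max\supp\al_p}.
\]
For $k\in K_p$ we require that $j_k\ge\max\{N,s_p,r\}$ and that \eqref{dep} holds. This is possible. Indeed, by the earlier choices, $\{j_l:l<k\}$ lies in $[N,\infty)$ and is a union of at most $N$ successive members of $\Sc_1$, so it belongs to $\Sc_2$. The map that sends $j_l$ to $y_l$ for $l<k$ and vanishes elsewhere is therefore in $\mathcal Q$. It equals $\sigma_j$ for infinitely many $j$, and any sufficiently large such $j$ can serve as $j_k$.

By \eqref{dep} and \eqref{values}, the family $(f_k)_{k\in K_p}$ satisfies \eqref{rule}. Hence $\al_p$ is an average of size $s_p$, and $\al_1+\dots+\al_N$ is a chain of order $1$. Evaluating it on $\sum_kv_k$ gives $\|\sum_kv_k\|\ge N/4$. On the other hand, $\|\sum_ky_k\|\le83$ by Proposition \ref{dependent}. So $z=\sum_kz_k\in Y$ satisfies $\|z\|\le84$ and $\|Tz\|\ge N/4-1$. For large $N$ this contradicts the boundedness of $T$.
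\end{proof}

\begin{thm}\label{main}
For every operator $T:Y\to\X$ there is $\la\in\R$ such that $T-\la I$ sends every weakly null sequence in $Y$ to a sequence of index zero.
\end{thm}

\begin{proof}
Take $(u_l)$ and $(h_l)$ from Proposition \ref{positive}, and pass to a subsequence along which $h_l(Tu_l)$ converges to some $\la$. For $S=T-\la I$ we have
\[
h_l(u_l)=1,\qquad h_l(Su_l)\to0.
\]
Suppose that $(x_k)$ is weakly null in $Y$ and that $(Sx_k)$ has positive index. After passing to a subsequence, there is a test sequence $(h_k')$ with
\[
h_k'(x_k)\to a\in\R,\qquad h_k'(Sx_k)\to b>0.
\]
We may assume that the two test sequences have the same order $r$.

Choose $2\le k_1<l_1<k_2<l_2<\cdots$ so that $h'_{k_1},h_{l_1},h'_{k_2},h_{l_2},\dots$ is a test sequence and the four numbers
\[
h'_{k_i}(u_{l_i}),\qquad h'_{k_i}(Su_{l_i}),\qquad h_{l_i}(x_{k_i}),\qquad h_{l_i}(Sx_{k_i})
\]
tend to zero. It suffices to take each index large enough, because $(u_l)$ is weakly null and $(h_l)$ is weak$^*$ null. By \eqref{concat}, the chains $h_i''=h'_{k_i}+h_{l_i}$ form a test sequence of order $r+1$. The weakly null sequence $w_i=x_{k_i}-au_{l_i}$ satisfies $h_i''(w_i)\to0$ and $h_i''(Sw_i)\to b$. This contradicts Proposition \ref{rigid}.
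\end{proof}

\subsection*{Strictly singular operators and the HI property}

Recall that an operator is strictly singular if it is not bounded below on any subspace, and that such operators form a vector space.

\begin{prp}\label{ss}
For an operator $S:Y\to\X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ sends weakly null sequences to sequences of index zero.
\item[(b)] $S$ sends weakly null sequences of index zero to norm null sequences.
\item[(c)] $S$ is strictly singular.
\end{enumerate}
\end{prp}

\begin{proof}
(a)$\Rightarrow$(b). Otherwise there is a sequence $(x_k)$ of index zero in $Y$ with $\inf_k\|Sx_k\|>0$. We may assume that it satisfies \eqref{upper}, and that $(x_k)$ and $(Sx_k)$ have seminormalized block approximations $(\bar x_k)$ and $(\bar v_k)$. Apply Lemma \ref{sums} to $(\bar v_k)$, and put $u_q=\sum_{k\in F_q}x_k$. These vectors are bounded by \eqref{upper} and differ from a block sequence by a norm null sequence, so they are weakly null. But $\liminf_qh_q(Su_q)>0$, contrary to (a).

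(b)$\Rightarrow$(c). Apply Proposition \ref{zero} in each subspace of $Y$.

(c)$\Rightarrow$(a). By Theorem \ref{main}, some $S-\la I$ satisfies (a), and hence is strictly singular. Then $\la I$ is strictly singular, so $\la=0$.
\end{proof}

\begin{cor}\label{three}
Parts (i), (iii) and (v) of the Theorem hold.
\end{cor}

\begin{proof}
Part (iii) follows from Theorem \ref{main} and Proposition \ref{ss}.

Suppose that $Y=Y_1\oplus Y_2$ for two subspaces $Y_1,Y_2$, and let $P$ be the projection onto $Y_1$ along $Y_2$. Then $P-\la I$ acts as the scalar $1-\la$ on $Y_1$ and as $-\la$ on $Y_2$. So it is not strictly singular for any $\la$, contrary to (iii). This proves (i).

Let $S,T\in\Sc(Y)$ and let $(x_k)$ be weakly null in $Y$. By Proposition \ref{ss}, $(Tx_k)$ has index zero, and therefore $\|STx_k\|\to0$. Since $Y$ is reflexive, $ST$ is compact. In particular $T$ commutes with the compact operator $T^3$, and (v) follows.
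\end{proof}

\subsection*{The Invariant Subspace Property}

We use the following form of V. I. Lomonosov's theorem \cite{L}: \emph{a non-zero compact operator $K$ on an infinite dimensional real Banach space has a non-trivial closed hyperinvariant subspace}, that is, one invariant under all operators commuting with $K$. For real scalars see \cite{H} and \cite[Theorem 2.1]{Sir}. The hypothesis of the latter, that $(K-aI)^2+b^2I\ne0$ whenever $b\neq0$, is automatic for compact $K$.

\begin{cor}
Part (vi) of the Theorem holds.
\end{cor}

\begin{proof}
A scalar operator leaves every line invariant. A non-scalar operator on $Y$ has the form $T=\la I+S$ with $0\ne S\in\Sc(Y)$, and every operator that commutes with $T$ commutes with $S$ and $S^2$. If $S^2=0$, then $\ker S$ is a non-trivial closed hyperinvariant subspace for $T$. Otherwise $S^2$ is non-zero and compact by Corollary \ref{three}, and Lomonosov's theorem applied to $S^2$ provides one.
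\end{proof}

It remains to prove (iv), which we do with operators of the type used in \cite{AM1}.

\begin{prp}
The ideal $\Sc(Y)$ is non-separable.
\end{prp}

\begin{proof}
Take $(u_k)$ and $(h_k)$, of order $r$, from Proposition \ref{positive}, with block approximations $(\bar u_k)$. By Propositions \ref{zero} and \ref{c0}, there is a normalized sequence $(x_k)$ of index zero in $Y$ that satisfies \eqref{upper}. For $L\subset\N$ define
\[
S_Lx=\sum_{k\in L}h_k(x)x_k,\qquad x\in c_{00}.
\]
This is a finite sum. To bound it, let $\|x\|\le1$ and let $x^*\in\X^*$ have norm at most $1$. We make two observations.

First, any set of $i$ natural numbers contains a member of $\Sc_1$ with at least $i/2$ elements. By \eqref{upper}, the $i$th largest of the numbers $|x^*(x_k)|$, with $k$ in any given finite set, is therefore at most $2C/i$.

Second, if $\#B\le2^p$, then $\{\min\supp h_k:k\in B,\ k>p\}\in\Sc_1$, since $\min\supp h_k\ge2^{k-1}$. Using \eqref{concat} for these indices and estimating the at most $p$ others one at a time, we get $\sum_{k\in B}|h_k(x)|\le(p+1)/\theta_{r+1}$.

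Now arrange the indices $k\in L$ with $h_k(x)\ne0$ in decreasing order of $|x^*(x_k)|$, and group those in positions $2^p,\dots,2^{p+1}-1$. This gives
\[
|x^*(S_Lx)|\le\sum_{p\ge0}\frac{2C}{2^p}\cdot\frac{p+1}{\theta_{r+1}}=\frac{8C}{\theta_{r+1}}.
\]
So $S_L$ extends to an operator from $\X$ to $Y$. Since $S_L\bar u_k=\chi_L(k)h_k(\bar u_k)x_k$, where $\chi_L$ is the indicator function of $L$, we have
\begin{equation}\label{last}
\|S_Lu_k-\chi_L(k)x_k\|\to0.
\end{equation}

Thus $(S_Lu_k)$ has index zero, whereas $(u_k)$ does not. The scalar that Theorem \ref{main} assigns to $S_L|_Y$ must then be $0$, and $S_L|_Y\in\Sc(Y)$ by Proposition \ref{ss}. By \eqref{last}, $\|(S_L-S_{L'})|_Y\|\ge1/\sup_k\|u_k\|$ whenever $L\triangle L'$ is infinite. There are uncountably many subsets of $\N$ with pairwise infinite symmetric differences, so $\Sc(Y)$ is non-separable.
\end{proof}

This completes the proof of the Theorem.

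\end{document}
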